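\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Span}{\mathbf{Span}(\E,\otimes)}
\newcommand{\Poly}{\mathbf{Poly}(\E,\otimes)}
\newcommand{\PolyFun}{\mathbf{PolyFun}(\E,\otimes)}

\begin{document}
\title{Subcartesian polynomials via generic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walker's theorem that polynomials in a finitely
complete locally subcartesian closed category are biequivalent to
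subcartesian polynomial functors and cartesian strong transformations,
with subcartesian 2-cells corresponding to cartesian transformations.
A single instance of the strength axiom shows that a strong transformation
is determined by its value on a generic element, and that this value is a
2-cell of polynomials. The same description of elements identifies Street's
composition of polynomials with composition of functors. The proof needs no
Beck or distributivity isomorphisms and no enrichment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a locally cartesian closed category $\E$, a diagram
\[
I\xleftarrow{\;s\;}E\xrightarrow{\;p\;}B\xrightarrow{\;t\;}J
\]
presents the polynomial functor $\Sigma_t\Pi_p\Delta_s\colon\E/I\to\E/J$.
Gambino and Kock \cite[Theorem 2.17]{GK} showed that the presentation loses
nothing: such diagrams form a bicategory biequivalent to the 2-category of
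polynomial functors and strong transformations. Walker \cite{Walker} has
recently extended this to \emph{locally subcartesian closed categories},
which include the Lawvere quantale and nominal sets. Here one chooses
coherent subobjects $Z\otimes_BE$ of the pullbacks $Z\times_BE$, and replaces
$\Pi_p$ by the right adjoint $\boxtimes_p$ of the resulting base change.
His main theorem \cite[Theorem 5.2.8]{Walker} says that, when $\E$ has finite
limits, $(s,p,t)\mapsto\Sigma_t\boxtimes_p\Delta_s$ is again a biequivalence,
and that it matches subcartesian 2-cells with cartesian transformations.

Walker's proof, the only one we know of, has two stages. The first constructs
a pseudofunctor, using Street's theory of protocalibrations together with a
calculus of Beck and distributivity isomorphisms that adapts the work of
Weber \cite{WeberPoly}. The second follows Gambino and Kock. It factors a
transformation through the fibration given by evaluation at the terminal
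object, treats the vertical factor by an enriched Yoneda lemma, and recovers
compatibility with the middle maps by a separate argument with a diagonal.

We replace both stages by computations with one formula. A map from $Z$ to
$\Sigma_t\boxtimes_p\Delta_s(X)$ is a pair
\[
(b;x),\qquad b\colon Z\to B,\qquad x\colon Z\otimes_BE\to X\ \text{ over }I,
\]
and among these pairs is the \emph{generic element} $\xi=(1_B;1_E)$. Every
element is an image of one of the form $(b;1)$. The monomorphism
$Z\otimes_BE\to Z\times E$ sends $(b;1)$ to the element that the cartesian
strength builds from $1_Z$ and $\xi b$. A strong transformation is therefore
determined by its value at $\xi$, and the same equation at $b=1_B$ says that
this value is a 2-cell of polynomials. For composition we apply the formula
twice. This exhibits the elements of a composite functor as labelled cones
over the very cospan whose bipullback defines the composite polynomial.

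Several of these ingredients are known. In the cartesian setting, the
description of elements is standard in the semantics of type theory
\cite{Awodey,HuaXu}, and evaluation at a generic element is familiar from
containers \cite{AAG} and parametric right adjoints \cite{WeberFam}.
Composition by bipullback of spans is due to Street \cite{Street}; see
\cite{BG} for a recent double categorical account. The case $b=1_B$ of our
equation is Walker's diagonal argument. What we add is that this equation,
taken at every $b$, proves the whole local equivalence at once, and that the
coherence of the pseudofunctor can be read off from cones. We use the
definitions of \cite{Walker} and \cite{Street} but none of their results.
In particular, the bicategory axioms for polynomials come out of the proof.

\subsection{Structure of the paper}

In Section \ref{sec:spans} we recall subpullbacks and fix notation for spans.
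In Section \ref{sec:local} we describe the elements of a polynomial functor
and classify the strong transformations and the cartesian ones among them.
In Section \ref{sec:comp} we treat composition and deduce the biequivalence,
Theorem \ref{thm:main}. Section \ref{sec:future} records a question left open.

\section{Subpullbacks and spans}\label{sec:spans}

This section sets up the structure on $\E$, following
\cite[Sections 3 and 4]{Walker}. The few facts we need are checked as we go.
We do not assume that $\otimes$ is symmetric.

\subsection{Locally subcartesian closed categories}

\begin{defn}
A category $\E$ is \emph{locally subcartesian} when each ordered pair of maps
$b\colon Z\to B$ and $p\colon E\to B$ has a chosen commuting square
\[
\xymatrix@=1.6em{
Z\otimes_BE\ar[r]^-{\pi_E}\ar[d]_{\pi_Z} & E\ar[d]^{p}\\
Z\ar[r]_{b} & B}
\]
whose projections are jointly monic, subject to two conditions. First,
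$\pi_E$ is an identity if $b$ is, and $\pi_Z$ is an identity if $p$ is.
Second, for all maps $Z'\to Z$ and $E'\to E$ there are isomorphisms
\begin{equation}\label{eq:paste}
Z'\otimes_Z(Z\otimes_BE)\cong Z'\otimes_BE,\qquad
(Z\otimes_BE)\otimes_EE'\cong Z\otimes_BE'
\end{equation}
commuting with the projections to the two outer factors. A square isomorphic
to a chosen one is a \emph{subpullback}. We call $\E$ \emph{locally
subcartesian closed} if moreover it has pullbacks and each functor
$(-)\otimes_BE$ on $\E/B$ has a right adjoint $E\multimap(-)$.
\end{defn}

Inverting \eqref{eq:paste} and projecting gives maps $z\otimes E$ and
$Z\otimes g$ for $z\colon Z'\to Z$ and $g\colon E'\to E$. These commute with
the projections, so $\otimes_B$ is a bifunctor by joint monicity. In
particular, $Z\mapsto\pi_E$ is a functor $\nabla_p\colon\E/B\to\E/E$.

From now on $\E$ is locally subcartesian closed and has finite limits. We
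write $\Sigma_f\dashv\Delta_f$ for composition with $f$ and pullback along
$f$, and name objects of slice categories by their domains.

\begin{lem}
Each $\nabla_p$ has a right adjoint $\boxtimes_p$.
\end{lem}

\begin{proof}
Given $f\colon A\to E$, let $\boxtimes_pA$ be the pullback of $E\multimap f$
along the transpose $B\to(E\multimap E)$ of $1_E$. A map $Z\to\boxtimes_pA$
over $B$ is then a map $g\colon Z\otimes_BE\to A$ with $fg=\pi_E$.
\end{proof}

\subsection{Spans}

A span $c\colon Z\nrightarrow B$ has an apex $|c|$, a left leg $|c|\to Z$ and
a right leg $\bar c\colon|c|\to B$. We regard $|c|$ as an object over $B$.
A 2-cell of spans is a map of apexes commuting with both legs. The composite
of $c$ with $m\colon B\nrightarrow I$ is the span $m\circ c$ with apex
$|c|\otimes_B|m|$, and 2-cells compose horizontally by $\otimes_B$. For a
third span $n\colon I\nrightarrow H$, the two halves of \eqref{eq:paste} give
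\[
(|c|\otimes_B|m|)\otimes_I|n|\;\cong\;
(|c|\otimes_B|m|)\otimes_{|m|}(|m|\otimes_I|n|)\;\cong\;
|c|\otimes_B(|m|\otimes_I|n|).
\]
This isomorphism commutes with the projections to the three factors. The
projections out of any iterated composite are jointly monic, so it is natural
and coherent, and we have a bicategory $\Span$. As usual we suppress its
associators. The symbol $\circ$ always means composition or whiskering of
spans, and juxtaposition of maps means composition in $\E$.

We identify a map $t\colon B\to J$ with the span $(1,t)$, so that $t\circ c$
is obtained by composing the right leg of $c$ with $t$. The functor
$t\circ(-)$ is a discrete fibration. Indeed, a 2-cell
$\mu\colon d\Rightarrow t\circ c$ has a unique \emph{lift}
$\nu\colon\tilde c\Rightarrow c$ with $t\circ\nu=\mu$: the span $\tilde c$
has the apex and left leg of $d$ and the right leg $\bar c\mu$, and $\nu$ is
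the same map of $\E$ as $\mu$.

\section{Polynomials and strong transformations}\label{sec:local}

We first fix $I$ and $J$ and compare polynomials from $I$ to $J$ with their
functors. Composition of polynomials plays no part in this section.

\subsection{Polynomials and their elements}

\begin{defn}
A \emph{polynomial} $P\colon I\to J$ is a diagram
$I\xleftarrow{s}E\xrightarrow{p}B\xrightarrow{t}J$. Equivalently, it is a
span $m=(p,s)\colon B\nrightarrow I$ together with a map $t\colon B\to J$.
A \emph{2-cell} $P\Rightarrow P'$ is an isomorphism class of commuting
diagrams
\[
\xymatrix@R=1.4em@C=2.4em{
 & E\ar[r]^{p}\ar[dl]_{s} & B\ar@{=}[d]\ar[dr]^{t}\\
I & V\ar[u]_{j}\ar[d]\ar[r]\ar@{}[dr]|{\mathrm{spb}} & B\ar[d]^{k} & J\\
 & E'\ar[r]_{p'}\ar[ul]^{s'} & B'\ar[ur]_{t'}}
\]
in which the marked square is a subpullback. It is \emph{subcartesian} if $j$
is invertible.
\end{defn}

Each class has exactly one member whose marked square is the chosen one.
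A 2-cell is thus a pair $(k,j)$ consisting of a map $k\colon B\to B'$ with
$t'k=t$ and a 2-cell of spans $j\colon m'\circ k\Rightarrow m$. Vertical
composition is $(k',j')(k,j)=(k'k,\,j(j'\circ k))$. When several polynomials
are present we label their data by primes or subscripts.

The functor associated to $P$ is $[P]=\Sigma_t\boxtimes_p\Delta_s$. An
\emph{element} of $[P]X$ at stage $Z$ is a map $Z\to[P]X$ in $\E$. By the
adjunctions $\nabla_p\dashv\boxtimes_p$ and $\Sigma_s\dashv\Delta_s$, it is
the same as a pair
\begin{equation}\label{eq:element}
(b;x),\qquad b\colon Z\to B,\qquad
x\colon Z\otimes_BE=|m\circ b|\to X\ \text{ over }I.
\end{equation}
This element lies over $tb\colon Z\to J$. For $z\colon Z'\to Z$, and for
$f\colon X\to X'$ over $I$, naturality of the adjunctions gives
\begin{equation}\label{eq:action}
(b;x)\,z=(bz;\,x(z\otimes E)),\qquad [P]f\,(b;x)=(b;fx).
\end{equation}
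Hence $[P]$ preserves monomorphisms and sends the terminal object $I$ to $B$.
By the ordinary Yoneda lemma, any formula on elements which is natural in the
stage defines a map. The \emph{generic element} of $P$ is
\[
\xi=(1_B;1_E)\colon B\to[P]E.
\]

\subsection{Strength}

The category $\E$ acts on each slice by $K\times X$ and also by
$K\otimes_1X$, both lying over the base through $X$. The two actions are
related by natural monomorphisms $\iota\colon K\otimes_1X\to K\times X$.
A \emph{cartesian strength} on a functor $F$ between slices is a natural
family $\st\colon K\times FX\to F(K\times X)$ compatible with the unit and
associativity of the action. A natural transformation is \emph{cartesian
strong}, or just \emph{strong}, if it commutes with these maps.
\emph{Subcartesian strengths} are defined in the same way using $\otimes_1$.

The canonical cartesian strength of $[P]$ is given, for $\kappa\colon Z\to K$,
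by
\begin{equation}\label{eq:strength}
\st\,\langle\kappa,(b;x)\rangle=(b;\langle\kappa\pi_Z,x\rangle),
\end{equation}
and the axioms are immediate from this formula. It is the strength used in
\cite[Section 5.2]{Walker}: the strengths of $\Sigma_t$ and $\Delta_s$ only
rebracket, and that of $\boxtimes_p$ is defined as the transpose of
$\nabla_p(K\times\boxtimes_pA)\to K\times\nabla_p\boxtimes_pA\to K\times A$.

\begin{lem}\label{lem:bunched}
The cartesian strength of $[P]$ restricts along $\iota$ to a subcartesian
strength, which every strong transformation $[P]\Rightarrow[P']$ respects.
\end{lem}

\begin{proof}
Put $W=[P]X$ and write $1_W=(b;x)$. Since
$(K\otimes_1W)\otimes_BE\cong K\otimes_1(W\otimes_BE)$, we have an element
\[
\st^{\otimes}=(b\pi_W;\,K\otimes x)\colon K\otimes_1W\to[P](K\otimes_1X).
\]
By \eqref{eq:action} and \eqref{eq:strength},
$[P]\iota\;\st^{\otimes}=\st\,\iota$. Each equation required of
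$\st^{\otimes}$, after composition with a monomorphism of the form $[P]\iota$
or $[P']\iota$, is thus a restriction of the corresponding equation for $\st$.
\end{proof}

\begin{defn}\label{def:polyfun}
A \emph{subcartesian polynomial functor} is a functor between slices of $\E$,
equipped with a cartesian and a subcartesian strength, which admits a strong
isomorphism to some $[P]$. We write $\PolyFun$ for the slices of $\E$, these
functors, and the cartesian strong transformations.
\end{defn}

Proposition \ref{prop:phi} will show that these functors include the
identities and are closed under composition, so that $\PolyFun$ is a
2-category. Its 2-cells are defined by the cartesian strength alone, so we
have no further need of the subcartesian one.

\subsection{Strong transformations}

Let $\alpha=(k,j)\colon P\Rightarrow P'$ be a 2-cell and let
$b\colon Z\to B$. The whiskered 2-cell
$j\circ b\colon Z\otimes_{B'}E'\to Z\otimes_BE$ is determined by its two
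components
\begin{equation}\label{eq:components}
\pi_Z(j\circ b)=\pi_Z,\qquad \pi_E(j\circ b)=j(b\otimes E').
\end{equation}
We define
\begin{equation}\label{eq:cell}
[\alpha]\,(b;x)=(kb;\,x(j\circ b)).
\end{equation}
This is natural in $Z$ by \eqref{eq:components}, is natural in $X$, and lies
over $J$. It is strong by the first equation of \eqref{eq:components}, and it
visibly preserves identities and vertical composites. The following
proposition is the heart of the proof.

\begin{prop}\label{prop:ff}
Every strong transformation $\tau\colon[P]\Rightarrow[P']$ is $[\alpha]$ for
a unique 2-cell $\alpha=(k,j)$, namely the one with $(k;j)=\tau_E\,\xi$.
\end{prop}

\begin{proof}
Uniqueness holds because $[\alpha]\xi=(k;j)$. For existence, define
$(k;j)=\tau_E\,\xi$. Then $t'k=t$, and $j\colon B\otimes_{B'}E'\to E$ is a map
over $I$.

Fix $b\colon Z\to B$. Put $D=Z\otimes_BE$, let
$u=\langle\pi_Z,\pi_E\rangle\colon D\to Z\times E$, which is a monomorphism
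over $I$, and write $\tau_D(b;1_D)=(b';\lambda)$. Since $\xi b=(b;\pi_E)$, we
have
\[
[P]u\,(b;1_D)=(b;u)=\st\,\langle1_Z,\xi b\rangle.
\]
Apply $\tau_{Z\times E}$, using naturality on the left and strength on the
right:
\begin{equation}\label{eq:key}
(b';u\lambda)=\st\,\langle1_Z,(k;j)\,b\rangle
=\bigl(kb;\,\langle\pi_Z,\,j(b\otimes E')\rangle\bigr).
\end{equation}
When $b=1_B$ we have $\lambda=j$ and $u=\langle p,1_E\rangle$, so
\eqref{eq:key} gives $pj=\pi_B$. Hence $\alpha=(k,j)$ is a 2-cell. For general
$b$, comparing \eqref{eq:key} with \eqref{eq:components} gives $b'=kb$ and,
as $u$ is monic, $\lambda=j\circ b$. Finally, an arbitrary element $(b;x)$
equals $[P]x\,(b;1_D)$, so by naturality
$\tau(b;x)=(kb;x\lambda)=[\alpha](b;x)$.
\end{proof}

A transformation is \emph{cartesian} if its naturality squares are pullbacks.

\begin{prop}\label{prop:cart}
A 2-cell $\alpha=(k,j)$ is subcartesian if and only if $[\alpha]$ is cartesian.
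\end{prop}

\begin{proof}
By pullback cancellation it suffices to consider the naturality squares at
the maps $X\to I$ into the terminal object, where $[\alpha]_I=k$. Such a
square is a pullback exactly when, for every $b\colon Z\to B$, the map
$[\alpha]_X$ sends the elements over $b$ bijectively to the elements over
$kb$. By \eqref{eq:cell}, the function in question is
\[
(\E/I)(Z\otimes_BE,X)\to(\E/I)(Z\otimes_{B'}E',X),\qquad
x\mapsto x(j\circ b).
\]
It is bijective for all $X$ exactly when $j\circ b$ is invertible. This holds
for all $b$ exactly when $j=j\circ1_B$ is invertible.
\end{proof}

\begin{example}
Walker \cite[Section 6]{Walker} shows in nominal sets that the cartesian
strength cannot be dropped. Let $B$ consist of the ordered pairs of distinct
atoms and let $P$ be $1\leftarrow B\xrightarrow{1}B\to1$, so that
$[P]X=B\times X$. His transformation sends $(a,a',x)$ to
$(a',a,(a\,a')\cdot x)$. Evaluating it at $\xi$ gives the swap of $B$ for both
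$k$ and $j$. Thus $pj\neq\pi_B$, and \eqref{eq:key} already fails at $b=1_B$.
\end{example}

\section{Composition and the biequivalence}\label{sec:comp}

The bicategory $\Poly$ of \cite[Section 5.1]{Walker} is Street's construction
\cite{Street} applied to $\Span$, in which polynomials compose by bipullback.
We write out its operations in terms of cones, and then compare them with the
operations on functors.

\subsection{Cones}

Consider composable polynomials $P\colon I\to J$, $Q\colon J\to L$ and
$S\colon L\to M$.

\begin{defn}
A \emph{cone} over $(Q,P)$ at stage $Z$ is a map $y\colon Z\to B_Q$ together
with a span $c\colon Z\nrightarrow B_P$ such that $t_P\circ c=m_Q\circ y$.
A cone over $(S,Q,P)$ is a cone $(z,d)$ over $(S,Q)$ together with a span
$e\colon Z\nrightarrow B_P$ such that $t_P\circ e=m_Q\circ d$. For a cone $C$
and a map $r\colon Z'\to Z$, we write $Cr$ for the cone obtained by
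precomposing each entry with $r$. We call $C$ \emph{universal} if every cone
is $Cr$ for a unique $r$.
\end{defn}

The equation $t_P\circ c=m_Q\circ y$ fixes the apex and left leg of $c$. All
that remains to choose is the right leg, a map
$\bar c\colon|m_Q\circ y|\to B_P$ over $J$. So by \eqref{eq:element} the cones
over $(Q,P)$ are the elements $(y;\bar c)$ of
\[
R=[Q]B_P,
\]
naturally in the stage, and the identity of $R$ is a universal cone.

\begin{defn}
Let $(y,c)$ be this universal cone. The \emph{composite} $Q\bullet P$ is the
polynomial with span $m_P\circ c\colon R\nrightarrow I$ and map
$t_Qy\colon R\to L$. The \emph{identity} polynomial $\mathbb{I}_I$ has
$s=p=t=1_I$.
\end{defn}

\begin{rem}\label{rem:bipb}
This is the composite of \cite[Proposition 5.1.1]{Walker}, whose pullback,
distributivity subpullback and subpullback form $\Delta_{s_Q}B_P$, then $R$
with $|c|$, and then $|m_P\circ c|$. It is also Street's composite, because
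$(y,c)$ is a bipullback of $m_Q$ and $t_P$ in $\Span$. Indeed, $t_P\circ(-)$
is a discrete fibration, so its pseudopullbacks are equivalent to its strict
pullbacks. A pair of spans $v\colon K\nrightarrow B_Q$ and
$w\colon K\nrightarrow B_P$ with $t_P\circ w=m_Q\circ v$ amounts to a map
$|v|\to K$ and a cone at stage $|v|$, that is, to a span $K\nrightarrow R$.
The same holds for 2-cells, by naturality in the stage.
\end{rem}

Now apply \eqref{eq:element} twice. An element of $[Q][P]X$ has the form
$(y;(\bar c;x))$, where $(y,c)$ is an arbitrary cone and
$x\colon|m_P\circ c|\to X$ is a map over $I$. We write it as $(y,c;x)$.
Likewise an element $(z,d,e;x)$ of $[S][Q][P]X$ is a cone over $(S,Q,P)$
together with a map $x\colon|m_P\circ e|\to X$ over $I$.

\begin{prop}\label{prop:phi}
There are strong isomorphisms $\phi_I\colon[\mathbb{I}_I]\Rightarrow1_{\E/I}$
and $\phi_{Q,P}\colon[Q\bullet P]\Rightarrow[Q][P]$, given by
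\[
\phi_I(b;x)=x,\qquad \phi_{Q,P}(r;x)=(yr,\,c\circ r;\,x),
\]
where $(y,c)$ is the universal cone over $(Q,P)$.
\end{prop}

\begin{proof}
For $\phi_I$, the map $x\colon Z\to X$ determines $b$, and the claim is clear.
For $\phi_{Q,P}$, on both sides $x$ is an arbitrary map
$|m_P\circ c\circ r|\to X$ over $I$, so the formula is a bijection by
universality. By \eqref{eq:action} and \eqref{eq:strength}, the remaining
structure acts in the same way on both sides. A change of stage precomposes
the cone and restricts $x$. A map $f\colon X\to X'$ replaces $x$ by $fx$. The
strength replaces $x$ by $\langle\kappa\pi,x\rangle$, where $\pi$ is the left
leg of $m_P\circ c\circ r$.
\end{proof}

Each bracketing of a triple composite carries a cone over $(S,Q,P)$. Let
$(y,c)$ and $(z,d)$ be the universal cones over $(Q,P)$ and $(S,Q\bullet P)$,
and let $(z',d')$ and $(w,e)$ be those over $(S,Q)$ and $(S\bullet Q,P)$. Put
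\[
C_1=(z,\;y\circ d,\;c\circ d),\qquad C_2=(z'w,\;d'\circ w,\;e).
\]
Substituting the formula for $\phi$ twice, we find that the isomorphisms
\begin{equation}\label{eq:triple}
\begin{aligned}
{[S]}\phi_{Q,P}\cdot\phi_{S,Q\bullet P}&\colon
[S\bullet(Q\bullet P)]\Rightarrow[S][Q][P], & (r;x)&\mapsto(C_1r;x),\\
\phi_{S,Q}[P]\cdot\phi_{S\bullet Q,P}&\colon
[(S\bullet Q)\bullet P]\Rightarrow[S][Q][P], & (r;x)&\mapsto(C_2r;x),
\end{aligned}
\end{equation}
act as shown. Taking $X=I$ shows that both $C_1$ and $C_2$ are universal.

\subsection{The bicategory of polynomials}

In Street's construction the rest of the structure is induced by the universal
property of the bipullbacks. In particular, a lax square is factored through
a bipullback by first lifting its 2-cell along the fibration leg. By Remark
\ref{rem:bipb}, this amounts to the following.

\begin{defn}\label{def:poly}
The horizontal composites, associators and unitors of $\Poly$ are given as
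follows.
\begin{enumerate}
\item Let $\alpha=(k,j)\colon P\Rightarrow P'$ and
$\beta=(l,i)\colon Q\Rightarrow Q'$, and let $(y,c)$ and $(y',c')$ be the
universal cones over $(Q,P)$ and $(Q',P')$. The 2-cell
\[
i\circ y\colon\ m_{Q'}\circ ly\Rightarrow m_Q\circ y=t_{P'}\circ(k\circ c)
\]
has a lift $\nu\colon\tilde c\Rightarrow k\circ c$. Then $(ly,\tilde c)$ is a
cone over $(Q',P')$, so it equals $(y',c')h$ for a unique map $h$. We set
\[
\beta\bullet\alpha=\bigl(h,\;(j\circ c)(m_{P'}\circ\nu)\bigr).
\]
\item The associator $(S\bullet Q)\bullet P\Rightarrow S\bullet(Q\bullet P)$
is $(h,1)$, where $h$ is the unique isomorphism with $C_1h=C_2$.
\item In the universal cone $(y,c)$ over $(\mathbb{I}_J,P)$ the span $c$ is a
map, and the left unitor is $(c,1)$. If instead $(y,c)$ is the universal cone
over $(P,\mathbb{I}_I)$, then $c=m_P\circ y$, and the right unitor is $(y,1)$.
\end{enumerate}
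\end{defn}

\begin{prop}\label{prop:pseudo}
These data form a bicategory, and $[-]$ is a pseudofunctor
$\Poly\to\PolyFun$ with constraints $\phi$.
\end{prop}

\begin{proof}
We check that $\phi$ carries each item of Definition \ref{def:poly} to its
counterpart for functors.

(1) We claim that
$[\beta][P']\cdot[Q][\alpha]\cdot\phi_{Q,P}
=\phi_{Q',P'}\cdot[\beta\bullet\alpha]$.
Both sides are strong and $\phi_{Q',P'}$ is invertible, so by Proposition
\ref{prop:ff} it is enough to compare them at the generic element of
$Q\bullet P$. The left side acts by
\[
\xi\;\longmapsto\;(y,c;1)\;\longmapsto\;(y,\,k\circ c;\,j\circ c)
\;\longmapsto\;\bigl(ly,\,\tilde c;\,(j\circ c)(m_{P'}\circ\nu)\bigr).
\]
For the last step, \eqref{eq:cell} says that $[\beta]$ precomposes the inner
element $(k\bar c;\,j\circ c)$ with the map $i\circ y$. This map is $\nu$, and
we apply \eqref{eq:action}. The right side sends $\xi$ to
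$\phi_{Q',P'}\bigl(h;(j\circ c)(m_{P'}\circ\nu)\bigr)$, which is the same
element because $(y',c')h=(ly,\tilde c)$.

(2) The associator acts by $(r;x)\mapsto(hr;x)$. As $C_1hr=C_2r$, composing it
with the first isomorphism of \eqref{eq:triple} gives the second.

(3) The left unitor and $\phi_J[P]\cdot\phi_{\mathbb{I}_J,P}$ both act by
$(r;x)\mapsto(cr;x)$. The right unitor and
$[P]\phi_I\cdot\phi_{P,\mathbb{I}_I}$ both act by $(r;x)\mapsto(yr;x)$.

Thus, up to conjugation by $\phi$, the assignment $[-]$ sends $\bullet$ to
horizontal composition of transformations, and sends the associators and
unitors to identities. It is bijective on 2-cells by Proposition
\ref{prop:ff}. Hence the associators and unitors are invertible, and every
bicategory axiom holds in $\Poly$ because it holds in the 2-category
$\PolyFun$. Statements (1)--(3) are then the axioms for a pseudofunctor.
\end{proof}

We now have Walker's theorem.

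\begin{thm}\label{thm:main}
Let $(\E,\otimes)$ be a locally subcartesian closed category with finite
limits. Then $I\mapsto\E/I$ and
$(s,p,t)\mapsto\Sigma_t\boxtimes_p\Delta_s$ define a biequivalence
\[
\Poly\simeq\PolyFun
\]
between polynomials and subcartesian polynomial functors with cartesian
strong transformations. A 2-cell of polynomials is subcartesian if and only
if the corresponding transformation is cartesian.
\end{thm}

\begin{proof}
The pseudofunctor of Proposition \ref{prop:pseudo} is surjective on objects
and locally essentially surjective by Definition \ref{def:polyfun}. It is
locally fully faithful by Proposition \ref{prop:ff}. The last assertion is
Proposition \ref{prop:cart}.
\end{proof}

\begin{rem}
The functors $[P]$ preserve pullbacks, so cartesian transformations between
them are closed under horizontal composition. The biequivalence therefore
restricts to subcartesian 2-cells and cartesian strong transformations that
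are cartesian. By Lemma \ref{lem:bunched}, every $[\alpha]$ respects both
strengths, and so is \emph{bunched strong} in the sense of \cite{Walker}.
\end{rem}

\section{Future directions}\label{sec:future}

Walker also defines locally semicartesian closed categories, in which the
projections need not be jointly monic. Equation \eqref{eq:key} still makes
sense there, but it determines only the composite $u\lambda$, so our argument
does not recover $\lambda$ from the generic element. We do not know what
further condition on transformations, if any, is needed for Theorem
\ref{thm:main} to hold in that setting.

\end{document}
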